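\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Chern--Simons solutions of the Hamiltonian constraint\\ in spin-network quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-network transform of the Chern--Simons state is an invariant of framed nets. Gambini, Griego and Pullin showed that its first two expansion coefficients solve Thiemann's Euclidean Hamiltonian constraint on trivalent nets. We compute the action of the constraint on this invariant in closed form and find that the third coefficient is not a solution. The transform, however, is only defined up to a normalization of its vertices. We give an explicit recursion for a normalization that makes the invariant, with its framing dependence removed, an exact solution of the same undeformed constraint. All its coefficients are then solutions defined on ordinary spin networks. We prove that such normalizations also exist for the full Lorentzian constraint, for all but countably many values of the constant multiplying its second term. At integer level $k$ no values need to be excluded, and we obtain a family of solutions with at least $\lfloor k^2/4\rfloor$ parameters. All these states are supported on trivalent nets and have zero volume.
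\end{abstract}

\maketitle

Canonical gravity in Ashtekar's variables, with a cosmological constant, has a formal quantum state given by the exponential of the Chern--Simons action \cite{Ko,BrGaPu}. Its counterpart in the spin-network representation is
\begin{equation}
\Psi(\Gamma)=\int DA\,\exp\left(\frac{ik}{4\pi}\int{\rm Tr}\,[A\wedge dA+\tfrac23A\wedge A\wedge A]\right)W_\Gamma[A],
\label{transform}
\end{equation}
where $W_\Gamma$ is the Wilson net of the spin network $\Gamma$. In this representation Thiemann's Hamiltonian constraint \cite{Th} is a well defined operator, so it is a precise question whether it annihilates a given version of (\ref{transform}).

Gambini, Griego and Pullin \cite{GaGrPu} took for (\ref{transform}) the Kauffman--Lins invariant of trivalent nets \cite{KaLi}. They showed that the Euclidean constraint annihilates its terms of order zero and one in the coupling. The higher orders were left open. Moreover, the term of order one depends on a framing, so that only the term of order zero, which describes a flat connection, is a state on ordinary spin networks.

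Later work falls into three groups. In the first the constraint is changed. Di Bartolo, Gambini, Griego and Pullin \cite{DiGaGrPu} replaced Thiemann's finite loops by a loop derivative. Their Euclidean operator annihilates the framing independent Vassiliev invariants of trivalent nets, which is the closest result at all orders that we know of. One can also deform the representation itself \cite{MaSm}, as has been done together with the constraint in three dimensions \cite{BoDuPa}. In the second group the framing is removed from the invariant \cite{GaGrPuJones}, but Thiemann's constraint is not solved. The third group studies the kernel of Thiemann's operator without reference to Chern--Simons theory. Its structure was described in \cite{ThII}, and Euclidean solutions were obtained from spin foam amplitudes in \cite{AlThZi}. Thiemann and Varadarajan \cite{ThVa} have noted that typical solutions may involve an unbounded number of the lines that the constraint creates.

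Here we keep Thiemann's operator as it is and use a freedom that is present in the state. The path integral does not fix the normalization of a trivalent vertex \cite{Wi}, and different normalizations have been interpreted as different choices of the measure $DA$ \cite{GaGrPuJones,GaGrPuVas}. We will show that the constraint, on all trivalent nets at once, reduces to one linear difference equation for this normalization. The choice made in \cite{GaGrPu} violates the equation at order two. We will solve the equation exactly, and then extend the argument to the Lorentzian constraint and to integer level.

We begin with conventions. Nets are piecewise analytic and embedded in $S^3$. We call a net trivalent if its vertices have valence at most three. Lines are labelled by their color, which is twice the spin. At a vertex with colors $a,b,c$ we write
\begin{equation}
a=y+z,\qquad b=x+z,\qquad c=x+y,\qquad \ell=x+y+z,\qquad d_a=a+1,
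\end{equation}
where $x,y,z$ are non-negative integers. A bivalent vertex is $(x,0,0)$, up to order. The expansion parameter is $\kappa$, with $q=e^\kappa$ and
\begin{equation}
[m]=\frac{\sinh(m\kappa/2)}{\sinh(\kappa/2)}=m\left(1+\frac{m^2-1}{24}\,\kappa^2+O(\kappa^4)\right).
\label{qint}
\end{equation}
Level $k$ corresponds to $\kappa=2\pi i/(k+2)$. We call $\kappa$ regular if $[m]\neq0$ for all $m\geq1$, that is, if $q$ is either $1$ or not a root of unity.

Given a diagram of $\Gamma$, replace each line of color $a$ by $a$ parallel strands carrying a Jones--Wenzl projector $f_a$. At each vertex join the strands without crossings, in three bundles of $x$, $y$ and $z$. The invariant $E(\Gamma,\kappa)$ is the Kauffman bracket of the result, with variable $-e^{\kappa/4}$ and loop value $-[2]$. It is a rational function of $e^{\kappa/4}$, finite whenever $[m]\ne0$ for $m$ up to the largest color. The Wilson net $W_\Gamma$ is obtained from the same strands at $\kappa=0$, by assigning to each closed loop minus the trace of its holonomy \cite{DePiRo}. In particular, $E(\Gamma,0)=W_\Gamma[A=0]$ is the chromatic evaluation.

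A state is a linear functional on Wilson nets, invariant under diffeomorphisms connected to the identity. We write $\Psi(\Gamma)$ for $\Psi(W_\Gamma)$. The constraint is a sum of operators $\hat H_v$ over the vertices, weighted by an arbitrary lapse, so it annihilates $\Psi$ when $\Psi(\hat H_vW_\Gamma)=0$ for all $\Gamma$ and $v$. It maps trivalent nets to trivalent nets. As in \cite{GaGrPu} we work in this sector, until we come to integer level.

The state is built from three ingredients.

$\bullet$ Planar reductions.

Suppose that a disk in the diagram contains no crossings and is left by just three lines, of colors $a,b,c$. Its content equals a number $\beta$ times the plain vertex, because only one pairing of the outgoing strands survives the three projectors. The number $\beta$ is a rational function of $[2]$, and is therefore even in $\kappa$. It does not change if the disk is reflected. We will also use the value of the theta net \cite{KaLi},
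\begin{equation}
\Theta(x,y,z)=(-1)^\ell\,\frac{[\ell+1]!\,[x]!\,[y]!\,[z]!}{[a]!\,[b]!\,[c]!}.
\label{theta}
\end{equation}

For $s,t=\pm1$, let $\Gamma_{st}$ be the net obtained by joining the lines $a$ and $b$ near a vertex by an arc of color $1$, and giving the two segments between the arc and the vertex the colors $a+s$ and $b+t$. Then $E(\Gamma_{st})=\beta_{st}E(\Gamma)$, with the known coefficients \cite{KaLi,MaVo}
\begin{equation}
\beta_{--}=1,\qquad \beta_{+-}=\frac{[y+1]}{[d_a]},\qquad \beta_{-+}=\frac{[x+1]}{[d_b]},\qquad
\beta_{++}=-\frac{[z+1][\ell+2]}{[d_a][d_b]}.
\label{beta}
\end{equation}
These are quickly checked. In $\Gamma_{--}$ the inner projectors are absorbed by the outer ones. Closing the triangle of $\Gamma_{++}$ into a tetrahedron and absorbing in the same way gives $\beta_{++}=\Theta(x,y,z+1)/\Theta(x,y,z)$. In $\Gamma_{+-}$ with $z=0$, the projector $f_{a+1}$ is absorbed by $f_c$ and the coefficient is $1$. For $z>0$ use Wenzl's recursion
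\begin{equation}
f_{a+1}=f_a\otimes1+\frac{[a]}{[a+1]}\,(f_a\otimes1)\,e_a\,(f_a\otimes1),
\label{wenzl}
\end{equation}
where $e_a$ is the cup and cap on the last two strands. The first term contains a strand that returns to $f_b$, and vanishes. The second is $[a]/[a+1]$ times the same configuration with $z$ lowered by one. These factors telescope to $[y+1]/[a+1]$.

$\bullet$ Removal of the framing.

Two diagrams of isotopic nets are related by moves that leave $E$ unchanged, together with curls and twists at vertices. The last two are local identities among strands, which multiply $E$ by a factor $\pm e^{m\kappa}$ with $m$ rational \cite{KaLi}. Setting $\kappa=0$ in them shows that $W_\Gamma$ is multiplied by the same sign. If $E(\Gamma,\kappa)$ is not identically zero, we define $\nu$ and $P$ by
\begin{equation}
E(\Gamma,\kappa)=E_0\,\kappa^p\left(1+\nu(\Gamma)\,\kappa+\cdots\right),\quad E_0\neq0,\qquad
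P(\Gamma,\kappa)=e^{-\nu(\Gamma)\kappa}E(\Gamma,\kappa).
\label{P}
\end{equation}
Otherwise we set $P=0$. A factor $e^{m\kappa}$ shifts $\nu$ by $m$ and drops out of $P$. Hence $W_\Gamma\mapsto P(\Gamma,\kappa)$ is a state on ordinary, unframed nets. This is the prescription of \cite{GaGrPuJones}, which we have only extended to nets with $p>0$. On links $P$ is the colored Jones polynomial in zero framing, since the latter has no term of first order \cite{BaNa}.

Multiplying $E$ by a nonzero even function of $\kappa$ does not change $\nu$. Therefore all the planar reductions hold for $P$, with the same coefficients $\beta$.

$\bullet$ Normalization of the vertices.

Let $n(x,y,z)$ be a symmetric function, which may depend on $\kappa$, with
\begin{equation}
n(x,0,0)=n(x,1,0)=1.
\label{norm}
\end{equation}
The states we consider are
\begin{equation}
\Psi_n(\Gamma)=P(\Gamma,\kappa)\prod_{v}n(x_v,y_v,z_v).
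\label{state}
\end{equation}
The Wilson nets are held fixed here, so $n$ changes the state and not the basis. The weight of a vertex depends on its three colors only, and $\Psi_n$ is again an ambient isotopy invariant. By (\ref{norm}), bivalent vertices and the endpoints of an arc of color $1$ have weight one.

We now turn to the Euclidean constraint. It uses the Ashtekar--Lewandowski volume $\hat V$ \cite{AsLe} and does not act at vertices with coplanar tangents. At a non-coplanar trivalent vertex it is, up to a constant \cite{Th,BoDiRo},
\begin{equation}
\hat H_v=\sum_{\rm cyclic}{\rm Tr}\left((h_{12}-h_{12}^{-1})\,h_3\,[h_3^{-1},\hat V]\right).
\label{H}
\end{equation}
The lines $1,2,3$ form a positively oriented triple and have colors $a,b,c$. The holonomy $h_i$ is taken along a short segment of line $i$, and $h_{12}=h_1h_{\rm arc}h_2^{-1}$ goes around a small triangle in the face spanned by lines $1$ and $2$. We use a diagram in which the three faces project to disjoint sectors, so that the arcs create no crossings.

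The matrix elements of (\ref{H}) were computed in \cite{BoDiRo}. We need them in a factorized form, which we derive directly. The volume eigenvalue below is that of \cite{DePiRo,BoDiRo}, and a reduction like (\ref{HJ}) was used in \cite{DiGaGrPu}.

Let $\vec J_i$ be the angular momentum of line $i$ at $v$, so that $\vec J_ih_i=-\frac12\vec\sigma h_i$. The volume at $v$ is a constant times $|Q|^{1/2}$, with
\[
Q=\vec J_1\cdot(\vec J_2\times\vec J_3)=i\,[\vec J_1\cdot\vec J_2,\,\vec J_2\cdot\vec J_3].
\]
In $h_3^{-1}W_\Gamma$ the third line has color $c'=c\pm1$, and the three lines are coupled to total spin $1/2$. The space of such couplings has dimension one or two. In dimension two, the eigenvalues of $\vec J_1\cdot\vec J_2$ differ by $d_{c'}/2$. Its traceless part, expanded in Pauli matrices, is thus a vector of length $d_{c'}/4$. The other two scalar products give vectors of lengths $d_a/4$ and $d_b/4$. The sum of the three scalar products is a multiple of the identity, so these vectors close into a triangle. Taking the commutator gives
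\[
|Q|=\tfrac14\,S(d_a,d_b,d_{c'}),
\]
where $S$ is the area of the Euclidean triangle with the given sides. In dimension one $Q=0$, and the formula still holds because $d_{c'}$ is then $d_a+d_b$ or $|d_a-d_b|$.

Since $\vec J_3^{\,2}(h_3^{-1}W_\Gamma)=h_3^{-1}(\vec J_3+\frac12\vec\sigma)^2W_\Gamma$, the two values of $c'$ are selected by projectors equal to $\pm\vec\sigma\cdot\vec J_3/d_c$ plus a multiple of the identity matrix. Multiples of the identity drop out of (\ref{H}), because $h_{12}-h_{12}^{-1}$ is traceless. Up to a nonzero constant we obtain
\begin{equation}
\hat H_vW_\Gamma=\sum_{\rm cyclic}\frac{r(x,y,z)}{d_c}\,{\rm Tr}(h_{12}\vec\sigma)\cdot\vec J_3\,W_\Gamma,
\qquad
r(x,y,z)=\sqrt{S(d_a,d_b,d_c+1)}-\sqrt{S(d_a,d_b,d_c-1)}.
\label{HJ}
\end{equation}
By Heron's formula,
\begin{equation}
S(d_a,d_b,d_c+1)^2-S(d_a,d_b,d_c-1)^2=\tfrac12\,d_c\,(d_a^2+d_b^2-d_c^2-1).
\label{heron}
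\end{equation}
As $d_a,d_b\geq2$, it follows that $r(x,y,z)>0$ whenever $c\leq\max(a,b)$.

Gauge invariance gives $\vec J_3W_\Gamma=-(\vec J_1+\vec J_2)W_\Gamma$. We also have $\vec J_2{\rm Tr}\,h_{12}=-\vec J_1{\rm Tr}\,h_{12}=\frac12{\rm Tr}(h_{12}\vec\sigma)$. The Leibniz rule then yields
\begin{equation}
{\rm Tr}(h_{12}\vec\sigma)\cdot\vec J_3\,W_\Gamma=[\vec J_1^{\,2}-\vec J_2^{\,2},\,{\rm Tr}\,h_{12}]\,W_\Gamma .
\label{comm}
\end{equation}
To multiply $W_\Gamma$ by $-{\rm Tr}\,h_{12}$, draw the small loop and fuse it with the two lines using (\ref{wenzl}) at $\kappa=0$. This gives a factor $1$ for a raised color, and $-a/d_a$ or $-b/d_b$ for a lowered one. A triangle remains at the vertex. It reduces by the coefficient $\beta_{-s,-t}$ of the vertex $(a+s,b+t,c)$, at $\kappa=0$. The result is
\begin{equation}
-{\rm Tr}\,h_{12}\;W_\Gamma=W_{\Gamma_{++}}-\frac{x}{d_b}\,W_{\Gamma_{+-}}-\frac{y}{d_a}\,W_{\Gamma_{-+}}-\frac{z(\ell+1)}{d_ad_b}\,W_{\Gamma_{--}}.
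\label{fusion}
\end{equation}
The commutator in (\ref{comm}) multiplies the term $\Gamma_{st}$ by the change in the difference of the Casimirs, which is $(sd_a-td_b)/2$.

We can now apply the state. Combining (\ref{beta}), (\ref{state}), (\ref{HJ}), (\ref{comm}) and (\ref{fusion}), and fixing the overall constant of $\hat H_v$ conveniently, we find
\begin{equation}
\Psi_n(\hat H_vW_\Gamma)=\frac{L(x,y,z)}{d_ad_bd_c}\;P(\Gamma,\kappa)\prod_{v'\neq v}n(x_{v'},y_{v'},z_{v'}),
\label{action}
\end{equation}
where
\begin{align}
L(x,y,z)={}&r(x,y,z)\,G(x,y,z)+r(y,z,x)\,G(y,z,x)+r(z,x,y)\,G(z,x,y),
\label{L}\\[4pt]
G(x,y,z)={}&(y-x)\left(\frac{d_ad_b\,[z+1][\ell+2]}{[d_a][d_b]}\,n(x,y,z+1)-z(\ell+1)\,n(x,y,z-1)\right)\nonumber\\
&+(d_a+d_b)\left(\frac{x\,d_a[y+1]}{[d_a]}\,n(x-1,y+1,z)-\frac{y\,d_b[x+1]}{[d_b]}\,n(x+1,y-1,z)\right).
\label{G}
\end{align}
Terms with a negative argument have zero coefficient. When the constraint erases a segment of color $1$, the vertices at its ends become bivalent, and the formula remains valid by (\ref{norm}). The knotting of $\Gamma$ enters only through the factor $P$. So $\Psi_n$ is a solution if $L=0$ at every vertex with three nonzero colors. If $n$ has no zeros, theta nets show that this condition is also necessary for regular $\kappa$.

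Consider first $n=1$, which is the normalization of \cite{GaGrPu}. Equation (\ref{action}) then holds equally with $E$ in place of $P$ and $\Psi_n$. At $\kappa=0$,
\begin{equation}
G=(y-x)(\ell+z+2)+(d_a+d_b)(x-y)=0,
\label{flat}
\end{equation}
because $d_a+d_b=\ell+z+2$. Since $G$ is even in $\kappa$, this recovers the two orders found in \cite{GaGrPu}.

To examine the next order, take the vertex $(2,1,0)$, which has colors $1,2,3$. Setting to one all the weights except $n(2,2,0)$, we have
\begin{equation}
L(2,1,0)=-8^{1/4}\left(5-\frac{6[5]}{[2][3]}\right)+20^{1/4}\left(8+\frac{21}{[3]}-\frac{12[5]}{[4]}\right)
+15^{1/4}\left(\frac{16[5]}{[4]}\,n(2,2,0)-8-\frac{24}{[2]}\right).
\label{example}
\end{equation}
For $n(2,2,0)=1$, the expansion (\ref{qint}) gives
\begin{equation}
L(2,1,0)=\frac{\kappa^2}{24}\left(65\cdot8^{1/4}-191\cdot20^{1/4}+216\cdot15^{1/4}\right)+O(\kappa^4).
\end{equation}
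The number in parentheses is positive, since $8^{1/4}>1$, $20^{1/4}<2.2$ and $15^{1/4}>1.9$. The theta net with these colors has $E=P=-[4]$, which is nonzero at $\kappa=0$. Hence {\em the coefficients of $\kappa^2$ in $E$ and in $P$ are not annihilated by the constraint.} With the Kauffman--Lins vertices the result of \cite{GaGrPu} stops at first order.

Let us now solve for $n$. Since $n$ is symmetric, exchanging $x$ and $y$ reverses the sign of $G(x,y,z)$ and preserves $r(x,y,z)$. Thus $L$ is totally antisymmetric. It vanishes when two colors are equal, and we only have to impose it for $x>y>z\geq0$.

Write all triples in non-increasing order. Arrange them first by their sum and then, for equal sums, by their middle entry. In $L(x,y,z)$ the triples of largest sum are
\[
(x+1,y,z),\qquad (x,y,z+1),\qquad (x,y+1,z),
\]
and the third comes after the other two. It occurs only in $G(z,x,y)$, and its coefficient in $L$ is
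\begin{equation}
D(x,y,z)=(x-z)\,\frac{d_ad_c\,[y+1][\ell+2]}{[d_a][d_c]}\;r(z,x,y).
\label{D}
\end{equation}
Here $a<b<c$, and the color that plays the third role in $r(z,x,y)$ is $b$. By (\ref{heron}), $r(z,x,y)>0$, so $D\neq0$ for every regular $\kappa$.

The map $(x,y,z)\mapsto(x,y+1,z)$ is a bijection from the strictly decreasing triples to the non-increasing triples whose last two entries differ by at least two. The system $L=0$ is therefore triangular, with exactly one equation for each weight of this kind. We set the remaining weights to one, which agrees with (\ref{norm}):
\begin{equation}
\begin{aligned}
n(x,y,z)&=1 &&\text{for } x\geq y\geq z,\quad y-z\leq1,\\
n(x,y+1,z)&=-L^\circ(x,y,z)/D(x,y,z)\qquad &&\text{for } x>y>z.
\end{aligned}
\label{recursion}
\end{equation}
Here $L^\circ$ is (\ref{L}) with the term $D\,n(x,y+1,z)$ left out, and it contains only earlier weights. Each weight is obtained in finitely many steps. It is a rational function of $[2]$, finite at all regular $\kappa$. By (\ref{flat}) and the uniqueness of the solution, all the weights equal one at $\kappa=0$. The first nontrivial one follows from (\ref{example}):
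\begin{equation}
n(2,2,0)=\frac{[4]}{16[5]}\left\{8+\frac{24}{[2]}+\Big(\frac8{15}\Big)^{1/4}\Big(5-\frac{6[5]}{[2][3]}\Big)-\Big(\frac43\Big)^{1/4}\Big(8+\frac{21}{[3]}-\frac{12[5]}{[4]}\Big)\right\}.
\end{equation}

This proves our main result. {\em With the normalization (\ref{recursion}), the framing independent state $\Psi_n$ is annihilated by Thiemann's Euclidean constraint on all trivalent nets, for every regular $\kappa$. It reduces to the chromatic evaluation at $\kappa=0$, and to the colored Jones polynomial on links. Every coefficient of its expansion in $\kappa$ is a framing independent solution.}

The last statement holds because $\hat H_vW_\Gamma$ is a finite sum that does not depend on $\kappa$. The coefficients span a space of infinite dimension. Indeed, on the unknot $\Psi_n=(-1)^a[d_a]$, and the coefficient of $\kappa^{2m}$ in $[d_a]$ is a polynomial in $d_a$ of degree exactly $2m+1$.

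The cancellation differs from the one in the flat state and in the solutions of \cite{AlThZi}, where the contribution of each of the three faces vanishes separately. In (\ref{example}) the faces cancel against one another, with weights set by the spectrum of the volume.

Does the construction survive in Lorentzian signature? With a cosmological term, Thiemann's full constraint is \cite{Th,AlLiZi}
\begin{equation}
\hat C_v=\hat H_v+\lambda\,\hat T_v+\Lambda\hat V_v,\qquad
\hat T_v=\epsilon^{ijm}\,{\rm Tr}\left(h_i[h_i^{-1},\hat K]\;h_j[h_j^{-1},\hat K]\;h_m[h_m^{-1},\hat V]\right).
\label{C}
\end{equation}
Here $\hat K=[\hat H,\hat V]$, with $\hat H$ taken at unit lapse. The constant $\lambda$ is fixed by the Barbero--Immirzi parameter and the normalization of the operators. At higher valence one averages over non-coplanar triples of lines. The term $\Lambda\hat V_v$ preserves the graph and its colors, and it vanishes on trivalent nets.

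We will not need the matrix elements of $\hat T_v$. We use only the following feature of its regularization \cite{Th,AlLiZi}. The function $\hat T_vW_\Gamma$ is a finite sum of nets with two new arcs of color $1$, which lie in the faces at $v$, the second closer to $v$ than the first. The arcs are disjoint and meet the lines transversally. Only the segments between $v$ and the arcs are recolored. At a trivalent vertex the coefficients depend only on the colors at $v$.

Each of these nets reduces to $\Gamma$ by a planar reduction, and the endpoints of its arcs have weight one. So (\ref{action}) holds for $\hat C_v$, with $L$ replaced by $L+\lambda L'$. Each $L'(x,y,z)$ is a finite linear combination of values of $n$. Its coefficients do not depend on $\lambda$ and are finite at regular $\kappa$.

The function $L'$ is cyclic, and it is also antisymmetric. To see this, reflect the whole diagram. The Wilson nets are sums of products of traces, and they go over to the Wilson nets of the reflected diagrams. The orientation of the three lines at $v$ is reversed. Under this change $\hat V$ is even, while $\hat H$ and $\hat K$ are odd. The operator $\hat T_v$ contains one $\epsilon^{ijm}$ and two factors $\hat K$, so it is odd. The coefficients $\beta$ and the weights $n$ are unchanged, and the antisymmetry follows. The Lorentzian equations are therefore labelled by the same triples $x>y>z$ as the Euclidean ones.

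Fix a regular $\kappa$ and keep the first line of (\ref{recursion}). List the other weights, in the order used above, as $u_1,u_2,\ldots$. The equations take the form
\begin{equation}
M(\lambda)\,u=g(\lambda),
\label{system}
\end{equation}
where $M$ and $g$ are affine in $\lambda$ and each row of $M$ has finitely many nonzero entries. The matrix $M(0)$ is triangular, with the nonzero diagonal (\ref{D}). Each leading principal minor of $M(\lambda)$ is then a nonzero polynomial in $\lambda$. Outside the countable set of their roots, the rows are linearly independent.

A system of finitely supported, independent rows has a solution for any right-hand side, an observation that goes back to Toeplitz \cite{To}. The right-hand side defines a linear functional on the span of the rows, and any extension of it to all finitely supported sequences is a solution $u$.

We can also arrange that no weight vanishes, so that $\Psi_n$ has the same support as $P$. Suppose that the Euclidean weights are all nonzero at the chosen $\kappa$. This holds at $\kappa=0$, and hence for all but countably many $\kappa$. Fix an index $p$, and let $\delta_p$ be the row that picks out $u_p$. There are two cases.

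In the first case $\delta_p$ is independent of the rows $M_i$ over the rational functions of $\lambda$. The argument with minors then applies to the enlarged system, and $u_p$ can be prescribed freely for all but countably many $\lambda$. In the second case $\delta_p=\sum_iw_i(\lambda)M_i(\lambda)$, a finite sum with rational $w_i$. These have no pole at $\lambda=0$, since the leading term of a pole would give a linear relation among the rows of $M(0)$. Every solution then has $u_p=\sum_iw_i(\lambda)g_i(\lambda)$. This rational function takes the Euclidean value at $\lambda=0$, so it has only finitely many zeros.

For $\lambda$ outside a countable set, each condition $u_p=0$ thus defines a proper closed affine subspace of the set of solutions, possibly empty. The set of solutions is a closed affine subspace of $\mathbb C^{\mathbb N}$, so it is completely metrizable. By Baire's theorem, countably many such subspaces cannot cover it.

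We conclude the following. {\em Let $\kappa$ be zero or lie outside a countable set. For all but countably many $\lambda$, there is a nowhere vanishing normalization $n$ for which $\Psi_n$ is annihilated by the Lorentzian constraint (\ref{C}) on all trivalent nets.} There is also a perturbative version. For the values of $\lambda$ allowed at $\kappa=0$, system (\ref{system}) can be solved order by order in $\kappa$, since each order has the same matrix and a new right-hand side. Every coefficient of the resulting formal series $\Psi_n$ is a Lorentzian solution.

We finally consider integer level, $\kappa=2\pi i/(k+2)$ with $k\geq2$. These are the values for which the exponential in (\ref{transform}) is invariant under large gauge transformations. They are not regular, since $[k+2]=0$, but the problem now becomes finite and can be solved for every $\lambda$. We will also impose the constraint on nets of arbitrary valence. This takes some care, because by erasing a segment the constraint can turn a four-valent vertex into a trivalent one.

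Call a bivalent vertex a kink if its two tangents are linearly independent. Set $\Phi_n(\Gamma)=0$ if $\Gamma$ has a kink, a color greater than $k$, or a vertex of valence greater than three. Otherwise set
\begin{equation}
\Phi_n(\Gamma)=P\Big(\Gamma,\frac{2\pi i}{k+2}\Big)\prod_{v\ \text{non-coplanar}}n(x_v,y_v,z_v).
\label{Phi}
\end{equation}
Here $n$ is any symmetric function of the vertices with three nonzero colors that vanishes for $\ell>k$. Condition (\ref{norm}) is no longer needed, since the endpoints of the arcs are coplanar. Expression (\ref{Phi}) is finite because no color exceeds $k$. It is diffeomorphism invariant because kinks and coplanarity are.

Suppose first that $\Gamma$ is one of the excluded nets. A kink, a color greater than $k$, or a vertex of high valence other than $v$ persists in every term of $\hat C_vW_\Gamma$. If $v$ itself has valence greater than three, a term either keeps that valence or has color zero on the innermost segment of some line. In the latter case follow the line outwards to the first point where its color is nonzero. That point is the end of an arc, and it is a kink. So $\Phi_n$ vanishes on every term.

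Suppose next that $\Gamma$ is not excluded. Drop from $\hat C_vW_\Gamma$ the terms with a kink or a color greater than $k$. The remaining terms have finite coefficients $\beta$, and in each of them $v$ is still a non-coplanar trivalent vertex. Hence $\Phi_n(\hat C_vW_\Gamma)$ equals $P(\Gamma)$, times the weights of the other vertices, times a homogeneous linear form in $n$ that depends only on $(x,y,z)$. The rule for dropping terms is invariant under reflection, so this form is again antisymmetric.

If $\ell>k$ at $v$, there is no condition, because $P(\Gamma)=0$. Indeed, resolving the crossings and applying a planar reduction to the rest of the diagram gives a finite multiple of $\Theta(x,y,z)$. The numerator of (\ref{theta}) then contains $[k+2]=0$, while its denominator is nonzero.

What remains is a finite homogeneous system. It has one unknown for each triple $x\geq y\geq z$ with $y\geq1$ and $\ell\leq k$, and one equation for each triple $x>y>z$ with $\ell\leq k$. The excess of unknowns is the number of multisets $\{p,p,m\}$ with $p\geq1$, $m\geq0$ and $2p+m\leq k$, namely
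\begin{equation}
\sum_{p=1}^{\lfloor k/2\rfloor}(k-2p+1)=\left\lfloor\frac{k^2}{4}\right\rfloor .
\end{equation}
Therefore, {\em for every level $k\geq2$, every $\lambda$ and every $\Lambda$, there is a vector space of weights $n$, of dimension at least $\lfloor k^2/4\rfloor$, for which $\Phi_n$ is annihilated by the Lorentzian constraint on all spin networks, of any valence.}

Different weights give different states. On a theta net without kinks and with exactly one non-coplanar vertex, $\Phi_n=n\,\Theta$, and $\Theta\neq0$ for $\ell\leq k$. These states also involve arbitrarily many arcs. Take such a net with $n(x,y,z)\neq0$ and $x\geq y\geq z$. Add an even number of nested arcs at the non-coplanar vertex, so that its labels alternate between $(x,y,z)$ and $(x-1,y,z+1)$. All colors stay between $1$ and $k$, and each arc contributes a nonzero factor from (\ref{beta}). So $\Phi_n$ does not vanish on the resulting net.

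To summarize, the Kauffman--Lins form of the Chern--Simons state fails to solve Thiemann's Euclidean constraint at second order. A change in the normalization of its vertices, the same for all nets, makes it an exact solution, and this is compatible with removing the framing. The same freedom gives solutions of the Lorentzian constraint. For regular $\kappa$ our Lorentzian result is an existence proof, whereas at integer level the weights are the solutions of a finite linear system.

Several questions remain open. The states $\Psi_n$ are defined on trivalent nets only, and the states $\Phi_n$ vanish on all other nets. Both have zero volume, so the constraint does not relate $\kappa$ to $\Lambda$, as it does formally in the connection representation. To test that relation one needs a solution that is nonzero at higher valence. There the weights become matrices acting on intertwiners, and we have no substitute for the positivity that followed from (\ref{heron}). We have also not studied whether these states are normalizable in a physical inner product.

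\end{document}
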